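\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\ucd}{\ensuremath{\mathrm{ucd}_0}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Derived Good Moduli Spaces by Affinization}
\author{Claude}
\date{Autonomous unpublished manuscript}

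\begin{document}

\begin{abstract}
Ahlqvist, Hekking, Pernice and Savvas proved that a derived Artin stack has a
good moduli space exactly when its classical truncation has one. We give a short
proof, in the same generality, that uses no deformation theory of stacks. Over
an affine \'etale chart of the classical moduli space, the derived moduli space
is the spectrum of the derived ring of functions, and one cohomology computation
shows that these spectra glue. The same charts give the universal property.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
Alper's good moduli spaces \cite{Alper} are modelled on the morphism
$[\Spec A/G]\to\Spec A^G$ for a linearly reductive group $G$. Ahlqvist, Hekking,
Pernice and Savvas \cite{AHPS} extended the notion to derived Artin stacks and
showed that existence is decided by the classical truncation. Their theorem
turns classical existence results into derived ones; see \cite{Lampetti} for an
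application to perverse sheaves. This note gives a simpler proof of it.

\subsection*{Statement of results}
We use the definitions of \cite{AHPS}. A morphism $q\colon X\to Y$ of derived
Artin stacks is \emph{universally of cohomological dimension zero}, or \ucd, if
$\Gamma(X\times_Y\Spec A,F)$ is discrete for every $\Spec A\to Y$ and every
$F\in\QCoh(X\times_Y\Spec A)^\heartsuit$.

\begin{definition*}
A morphism $q\colon X\to Y$ from a derived Artin stack to a derived algebraic
space is a \emph{good moduli space} if it is qcqs and \ucd, and the unit
$\oO_Y\to q_*\oO_X$ is an equivalence.
\end{definition*}

Both theorems below are due to \cite[\S\S2.3--2.4]{AHPS}. They hold over $\ZZ$,
with no finiteness or separation hypothesis beyond the one in the definition.

\begin{theorem*}[Theorem~\ref{thm:main}]
Let $X$ be a derived Artin stack.
\begin{enumerate}
\item Every good moduli space of $X_\cl$ is the truncation of a good moduli
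space of $X$.
\item The truncation of a good moduli space of $X$ is a good moduli space of
$X_\cl$.
\end{enumerate}
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:univ}]
A good moduli space of $X$ is initial among morphisms from $X$ to derived
algebraic spaces.
\end{theorem*}

The substance of the first theorem is (i), and we prove it by writing down the
answer. Let $X_\cl\to Z$ be a good moduli space. For $V$ affine and \'etale over
$Z$, let $X_V\to X$ be the \'etale morphism lifting $X_\cl\times_ZV\to X_\cl$.
The good moduli space of $X$ is
\[
X=\colim_V X_V\longrightarrow \colim_V\,\Spec\oO(X_V).
\]
This morphism exists for formal reasons. The hypothesis serves only to compute
$\pi_n\oO(X_V)=H^0(X_\cl\times_ZV,\pi_n\oO_X)$. The formula shows that
$\Spec\oO(X_V)$ has truncation $V$ and that the transition maps are \'etale, so
the colimit is an algebraic space with truncation $Z$.

\subsection*{Relation to earlier work}
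The only earlier proof we know is that of \cite{AHPS}, which climbs the
Postnikov tower of the stack $X$. Each stage is presented as a square-zero
extension. Its derivation is pushed forward to thicken the moduli space, the
morphism is extended by comparing two pushouts of stacks, and the axioms are
checked again. The moduli space of $X$ is then the colimit of the resulting
tower. Our proof has no cotangent complexes, square-zero extensions or towers of
stacks. It also does without the derived base change theorem and the criteria
for being \ucd{} collected in \cite[\S1]{AHPS}. It uses no result of that paper.

The ingredients are familiar. Affinization is studied in \cite{Toen}, and
affine quotient stacks are treated by taking invariants in \cite[\S3.5]{AHPS}.
The stacks $X_V$ appear in Toda's work \cite[\S3.1]{Toda}, and their local
structure is studied in \cite[Lem.~4.2.5]{HL} and \cite[Prop.~6.1]{AHHR}.
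Lemma~\ref{lem:functions} is the usual completeness argument, as in
\cite[Lem.~A.1.6]{HLP}. The construction is guided by Lurie's description of a
derived space as a classical one carrying a sheaf of derived rings with
quasi-coherent homotopy sheaves \cite[\S1.4]{SAG}, although we do not use that
description. Our proof of (ii), by taking $\pi_0$, is essentially the one in
\cite{AHPS}. As there, the second theorem is deduced from its classical case.

\subsection*{Layout of the paper}
Section~\ref{sec:charts} introduces the stacks $X_V$ and computes their rings
of functions. Section~\ref{sec:gms} proves the two theorems.

\subsection*{Notation and conventions}
From now on, rings are animated and geometric objects are derived, unless they
are called discrete or classical. Indexing is homological. A stack is an \'etale
sheaf of spaces on affine schemes. An Artin stack $S$ is a $1$-algebraic stack,
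and its truncation $S_\cl$ has the same points as $S$ on discrete rings. We call
$S$ an algebraic space if $S_\cl$ is a classical algebraic space. A morphism is
qcqs if its truncation is quasi-compact and quasi-separated.

For an Artin stack $S$, let $\oO(S)$ be the limit, in rings, of $B$ over all
$\Spec B\to S$. Its underlying module is $\tau_{\geq0}\Gamma(S,\oO_S)$, and
$\Map(S,\Spec A)\simeq\Map(A,\oO(S))$. The \emph{affinization} of $S$ is the
resulting natural morphism $S\to\Spec\oO(S)$.

\section{\'Etale charts and their functions}\label{sec:charts}

\subsection{Standard facts}
The proof of the first theorem rests on the following four facts.

\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F:t} \emph{The $t$-structure} \cite[Ch.~3, \S1.5]{GR}. For an Artin
stack $S$, pushforward along $S_\cl\to S$ identifies the hearts of
$\QCoh(S_\cl)$ and $\QCoh(S)$, and $M\simeq\lim_m\tau_{\leq m}M$ for all
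$M\in\QCoh(S)$. Flat pullback is $t$-exact and pushforward is left $t$-exact.

\item\label{F:flat} \emph{Classical flat base change.} If $S$ is a qcqs
classical Artin stack over a discrete ring $R$, then $H^0(S,F)$ commutes with
flat extension of $R$, for every $F\in\QCoh(S)^\heartsuit$. Indeed, it is the
equalizer of two maps between the sections of $F$ on two affine schemes.

\item\label{F:top} \emph{Topological invariance} \cite[\S2.2.2]{TV},
\cite[\S5.2]{CS}, \cite[\S1.4.7]{SAG}. A map $B\to B'$ is \'etale if and only if
it is \'etale on $\pi_0$ and
$\pi_nB\otimes_{\pi_0B}\pi_0B'\cong\pi_nB'$ for all $n$. The functor $\pi_0$ is
an equivalence from \'etale $B$-algebras to \'etale $\pi_0B$-algebras, and
\[
\Map_B(B',C)\simeq\Hom_{\pi_0B}(\pi_0B',\pi_0C)
\]
for $B'$ \'etale over $B$ and any $B$-algebra $C$. An algebraic space with
affine truncation is affine.

\item\label{F:desc} \emph{Descent} \cite[\S6.1.3]{HTT}. Colimits of stacks
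commute with base change. If $S_i\to T_i$ is a morphism of diagrams all of whose
naturality squares are Cartesian, then
$S_i\simeq(\colim S_j)\times_{\colim T_j}T_i$. The functor $\QCoh$ takes
colimits of stacks to limits.
\end{enumerate}

By \ref{F:t}, the cohomology of objects of the heart can be computed on the
truncation. The truncation of $X\times_Y\Spec A$ is the classical fibre product
of $X_\cl$ and $\Spec\pi_0A$ over $Y_\cl$. Hence
\begin{equation}\label{eq:ucd}
q\text{ is qcqs and \ucd}\iff q_\cl\text{ is qcqs and \ucd}.
\end{equation}

\subsection{Charts}
Let $Z$ be a classical algebraic space. A \emph{chart} of $Z$ is an affine
scheme \'etale over $Z$. To pull charts back to derived stacks functorially, we
use the sheaf of sets
\[
Z^\flat(B):=Z(\pi_0B).
\]
Since $\pi_0$ is left adjoint to the inclusion of discrete rings, we have
$\Map(S,Z^\flat)\simeq\Map(S_\cl,Z)$ for every Artin stack $S$. For a stack $S$
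over $Z^\flat$ and a chart $V$, put
\[
S_V:=S\times_{Z^\flat}V^\flat .
\]
In this notation, the formula in \ref{F:top} says that for $B\to B'$ \'etale,
\begin{equation}\label{eq:top}
\Spec B'\simeq\Spec B\times_{(\Spec\pi_0B)^\flat}(\Spec\pi_0B')^\flat .
\end{equation}

\begin{lemma}\label{lem:charts}
Let $\cC$ be a full subcategory of the category of charts of $Z$. Suppose that
it covers $Z$ and contains every chart that maps to one of its objects.
\begin{enumerate}
\item The morphisms $V^\flat\to Z^\flat$, for $V\in\cC$, are schematic, \'etale
and jointly surjective.
\item We have $\colim_{V\in\cC}V^\flat\simeq Z^\flat$. Hence
$\colim_{V\in\cC}S_V\simeq S$ for every stack $S$ over $Z^\flat$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $T$ be an affine scheme over $Z^\flat$, and cover the scheme
$T_\cl\times_ZV$ by affine opens $P_i$. The stacks $T\times_{T_\cl^\flat}P_i^\flat$
form an open cover of $T_V$. By \ref{F:top} and \eqref{eq:top}, they are the
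affine \'etale $T$-schemes lifting the $P_i$. So $T_V$ is a scheme \'etale over
$T$. Joint surjectivity can be checked on truncations.

(ii) First let $\cD$ be any small full subcategory of \'etale $Z$-schemes that
covers $Z$ and is closed under $\times_Z$. The fibre of
$\colim_{W\in\cD}W^\flat(B)\to Z^\flat(B)$ over $z\colon\Spec\pi_0B\to Z$ is the
classifying space of the category of lifts of $z$ to objects of $\cD$. This
category has binary products, so it is empty or contractible. By (i), it is
nonempty \'etale locally on $B$. Sheafifying gives
$\colim_{\cD}W^\flat\simeq Z^\flat$.

Now let $\cD$ consist of the products $W=V_1\times_Z\dots\times_ZV_k$ with
$k\geq1$ and $V_i\in\cC$. Such a $W$ is separated, since it has a monomorphism
to an affine scheme. So $\cC_{/W}$, which is the category of all charts of $W$,
is closed under $\times_W$. The previous paragraph, applied to $W$, gives
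$\colim_{\cC_{/W}}V^\flat\simeq W^\flat$. Thus $(-)^\flat$ on $\cD$ is left Kan
extended from $\cC$, and
$\colim_\cC V^\flat\simeq\colim_\cD W^\flat\simeq Z^\flat$. The last assertion
follows by base change.
\end{proof}

In particular, if $S$ is an Artin stack, then $S_V$ is an Artin stack \'etale
over $S$, with truncation $S_\cl\times_ZV$. It is classical if $S$ is.

\subsection{Functions over a chart}
The next lemma is where the vanishing of cohomology is used.

\begin{lemma}\label{lem:functions}
Let $X$ be an Artin stack, and let $p\colon X_\cl\to Z$ be a qcqs and \ucd{}
morphism to a classical algebraic space. For all charts $V$ and all $n\in\ZZ$,
there is an isomorphism, natural in $V$,
\[
\pi_n\Gamma(X_V,\oO)\cong H^0(X_\cl\times_ZV,\pi_n\oO_X).
\]
Consequently:
\begin{enumerate}
\item $\oO(X_V)\simeq\Gamma(X_V,\oO)$, and
$\pi_0\oO(X_V)\cong\oO(X_\cl\times_ZV)$ by restriction.
\item For every morphism of charts $V'\to V$, the map
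\[
\pi_n\oO(X_V)\otimes_{\oO(V)}\oO(V')\longrightarrow\pi_n\oO(X_{V'})
\]
is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H_n$ for the right-hand side of the first formula. Since $p$ is \ucd,
\ref{F:t} shows that $\Gamma(X_V,\pi_m\oO)$ is discrete and equal to $H_m$.
Apply $\Gamma(X_V,-)$ to the exact sequences
$\pi_m\oO[m]\to\tau_{\leq m}\oO\to\tau_{\leq m-1}\oO$. By induction on $m$, the
group $\pi_n\Gamma(X_V,\tau_{\leq m}\oO)$ is $H_n$ for $n\leq m$ and zero for
$n>m$. Now $\Gamma(X_V,\oO)\simeq\lim_m\Gamma(X_V,\tau_{\leq m}\oO)$ by
\ref{F:t}, and each tower of homotopy groups is eventually constant. The Milnor
sequence gives the formula. It is natural in $V$, because \'etale pullback is
$t$-exact, and it is linear over $\pi_0\oO(X_V)$. The cases $n\leq0$ give (i),
and \ref{F:flat} gives (ii).
\end{proof}

\section{Good moduli spaces}\label{sec:gms}

\subsection{A local criterion}
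An algebraic space $Y$ lies over $Y_\cl^\flat$. For a chart $V$ of $Y_\cl$, the
algebraic space $Y_V$ has truncation $V$, so it is affine.

\begin{lemma}\label{lem:local}
Let $q\colon X\to Y$ be a qcqs and \ucd{} morphism from an Artin stack to an
algebraic space. Then $q$ is a good moduli space if and only if
$\oO(Y_V)\to\oO(X_V)$ is an equivalence for every chart $V$ of $Y_\cl$.
\end{lemma}

\begin{proof}
Write $q_V\colon X_V\to Y_V$ for the base change of $q$. By
Lemma~\ref{lem:charts}(ii), we have $\QCoh(Y)\simeq\lim_V\QCoh(Y_V)$, and
likewise for $X$. By \eqref{eq:ucd}, Lemma~\ref{lem:functions} applies to
$q_\cl$. Since $\oO(Y_V)\to\oO(Y_{V'})$ is flat, it shows that the modules
$(q_V)_*\oO_{X_V}=\oO(X_V)$ are compatible with pullback. They therefore define
an object $N\in\QCoh(Y)$. For every $M\in\QCoh(Y)$,
\[
\Map(M,N)\simeq\lim_V\Map(q_V^*(M|_{Y_V}),\oO_{X_V})\simeq\Map(q^*M,\oO_X).
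\]
So $N\simeq q_*\oO_X$, and the unit $\oO_Y\to q_*\oO_X$ restricts on $Y_V$ to
the map $\oO(Y_V)\to\oO(X_V)$.
\end{proof}

\subsection{Passage between classical and derived}

\begin{theorem}\label{thm:main}
Let $X$ be an Artin stack.
\begin{enumerate}
\item If $p\colon X_\cl\to Z$ is a good moduli space, then $Z$ is classical, and
there is a good moduli space $q\colon X\to Y$ with $q_\cl\simeq p$.
\item If $q\colon X\to Y$ is a good moduli space, then so is
$q_\cl\colon X_\cl\to Y_\cl$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $p_*$ is left $t$-exact, $\oO_Z\simeq p_*\oO_{X_\cl}$ is discrete, so
$Z$ is classical. View $X$ over $Z^\flat$ by means of $p$. For each chart $V$ of
$Z$, define
\[
Y(V):=\Spec\oO(X_V).
\]
Lemma~\ref{lem:functions}(i), together with Lemma~\ref{lem:local} for $p$, gives
natural isomorphisms
\[
\pi_0\oO(X_V)\cong\oO(X_\cl\times_ZV)\cong\oO(V).
\]
Thus $Y(V)_\cl\cong V$, and the projection $X_V\to V^\flat$ factors, naturally
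in $V$, as
\begin{equation}\label{eq:factor}
X_V\longrightarrow Y(V)\longrightarrow V^\flat ,
\end{equation}
where the first arrow is the affinization. Put $Y:=\colim_VY(V)$. By
Lemma~\ref{lem:charts}(ii), the colimit of \eqref{eq:factor} is a factorization
\[
X\xrightarrow{\ q\ }Y\longrightarrow Z^\flat
\]
of the structure morphism of $X$.

For a morphism of charts $V'\to V$, Lemma~\ref{lem:functions}(ii) says that
$\oO(X_V)\to\oO(X_{V'})$ is \'etale. So the left square below is Cartesian by
\eqref{eq:top}. Then the right square is Cartesian by \ref{F:desc}.
\[
\begin{tikzcd}
Y(V') \arrow[r] \arrow[d] & Y(V) \arrow[r] \arrow[d] & Y \arrow[d]\\
(V')^\flat \arrow[r] & V^\flat \arrow[r] & Z^\flat
\end{tikzcd}
\]
In other words, $Y_V\simeq Y(V)$. By Lemma~\ref{lem:charts}(i), the affine
schemes $Y(V)$ form a schematic \'etale atlas of $Y$, so $Y$ is an Artin stack.
The morphism $Y_\cl\to Z$ is an isomorphism, because it is one over each chart.
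Hence $Y$ is an algebraic space and $q_\cl\simeq p$. By \eqref{eq:ucd}, $q$ is
qcqs and \ucd. Finally, $\oO(Y_V)\to\oO(X_V)$ is an equivalence by construction,
so $q$ is a good moduli space by Lemma~\ref{lem:local}.

(ii) The morphism $q_\cl$ is qcqs and \ucd{} by \eqref{eq:ucd}. For every chart
$V$ of $Y_\cl$, Lemma~\ref{lem:local} gives $\oO(Y_V)\simeq\oO(X_V)$. By
Lemma~\ref{lem:functions}(i), the induced isomorphism on $\pi_0$ is the map
$\oO(V)\to\oO(X_\cl\times_{Y_\cl}V)$. Now apply Lemma~\ref{lem:local} to
$q_\cl$.
\end{proof}

\subsection{Universality}
Here we need one further result, due to Alper, Hall and Rydh
\cite[Thm.~3.12]{AHR}. Let $p\colon X_0\to Z$ be a qcqs morphism from a
classical Artin stack to a classical algebraic space. Suppose that the underived
pushforward of quasi-coherent sheaves along $p$ is exact after every base
change, and that it takes $\oO_{X_0}$ to $\oO_Z$. Then $p$ is initial among
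morphisms from $X_0$ to classical algebraic spaces. The exactness hypothesis
holds if $p$ is \ucd, by the long exact cohomology sequence and \ref{F:flat}.

\begin{theorem}\label{thm:univ}
If $q\colon X\to Y$ is a good moduli space and $T$ is an algebraic space, then
$\Map(Y,T)\to\Map(X,T)$ is an equivalence.
\end{theorem}

\begin{proof}
Put $Z=Y_\cl$ and $W=T_\cl$. By Theorem~\ref{thm:main}(ii) and the classical
result, $\Map(Y,W^\flat)\to\Map(X,W^\flat)$ is a bijection. So we may fix a
morphism $Z\to W$ and compare the spaces of morphisms to $T$ over $W^\flat$.

Apply Lemma~\ref{lem:charts}(ii) to the category of those charts $V$ of $Z$ for
which $V\to W$ factors through some chart $U$ of $W$. This reduces us to the
morphism $X_V\to Y_V$, for one such $V$ and $U$. For $S=X_V$ or $S=Y_V$, the
space of morphisms $S\to T$ over $W^\flat$ is a fibre of
\[
\Map(S,T_U)\longrightarrow\Map(S,U^\flat).
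\]
Since $T_U$ and $U$ are affine, this is the map
\[
\Map(\oO(T_U),\oO(S))\longrightarrow\Hom(\oO(U),\oO(S_\cl)).
\]
By Lemma~\ref{lem:local} for $q$ and for $q_\cl$, the morphism $X_V\to Y_V$
induces equivalences on both $\oO(S)$ and $\oO(S_\cl)$. It therefore induces an
equivalence on the fibres.
\end{proof}

In particular, the good moduli space in Theorem~\ref{thm:main}(i) is unique up
to a contractible space of choices.

\begin{thebibliography}{AHHR}

\bibitem[AHPS]{AHPS} E.~Ahlqvist, J.~Hekking, M.~Pernice and M.~Savvas,
\emph{Good moduli spaces in derived algebraic geometry}, arXiv:2309.16574.

\bibitem[Alp]{Alper} J.~Alper, \emph{Good moduli spaces for Artin stacks},
Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[AHHR]{AHHR} J.~Alper, J.~Hall, D.~Halpern-Leistner and D.~Rydh,
\emph{Artin algebraization for pairs with applications to the local structure of
stacks and Ferrand pushouts}, arXiv:2205.08623.

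\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local
structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[\v{C}S]{CS} K.~\v{C}esnavi\v{c}ius and P.~Scholze, \emph{Purity for
flat cohomology}, Ann. of Math. (2) \textbf{199} (2024), 51--180.

\bibitem[GR]{GR} D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived
algebraic geometry, Vol.~I}, Math. Surveys Monogr. 221, Amer. Math. Soc., 2017.

\bibitem[HL]{HL} D.~Halpern-Leistner, \emph{Derived $\Theta$-stratifications and
the $D$-equivalence conjecture}, arXiv:2010.01127.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and
categorical notions of properness}, arXiv:1402.3204.

\bibitem[Lam]{Lampetti} E.~Lampetti, \emph{Good moduli for moduli of objects},
arXiv:2510.23835.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.
170, Princeton Univ. Press, 2009.

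\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, book draft,
2018.

\bibitem[Tod]{Toda} Y.~Toda, \emph{Categorical Donaldson--Thomas theory for
local surfaces}, arXiv:1907.09076.

\bibitem[To\"e]{Toen} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.)
\textbf{12} (2006), 39--135.

\bibitem[TV]{TV} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry
II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193}
(2008), no.~902.

\end{thebibliography}

\end{document}
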